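\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\mar}{{\mathcal M}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\newtheorem*{thd}{Theorem D}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}

\title[Harmonic majorants and the Bernstein problem]
{Harmonic majorants in the slit plane\\ and the Bernstein problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give elementary proofs of the Borichev--Sodin criterion for the density
of polynomials on a system of intervals, and of their two theorems on entire
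functions of bounded type. Neither de~Branges' theorem nor the
Beurling--Malliavin theorem is used.
\end{abstract}
\maketitle

\subsection{Cartwright and Krein functions in the slit plane.}

Let us recall two results of Krein \cite{Kre}. The \emph{Cartwright class}
consists of the entire functions $f$ of exponential type with
$\int_\R(1+x^2)^{-1}\log^+|f(x)|\,dx<\infty$. An analytic function $f$ is
\emph{of bounded type} in a domain if $\log^+|f|$ admits a harmonic majorant
there.

\begin{tha}
The Cartwright functions are precisely the entire functions of bounded type
in each of the two half-planes bounded by $\R$.
\end{tha}

The \emph{Krein class} consists of the entire functions $f$ with only real
simple zeros $\lambda_n$ for which
$$
\sum_n\frac1{|f'(\lambda_n)|}<\infty,\qquad
\frac1{f(z)}=\sum_n\frac1{f'(\lambda_n)(z-\lambda_n)}.
$$

\begin{thb}
Every Krein function is a Cartwright function.
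\end{thb}

Borichev and Sodin \cite{BS} carried both results over to the plane slit
along a subset of $\R$ (Theorems~\ref{t1} and \ref{t2} below), and went on to
a criterion for weighted polynomial approximation (Theorem~\ref{t3}). We prove
all three theorems in their original generality. The proof of
Theorem~\ref{t3} needs only Lemma~\ref{frac} from this section.

Throughout, $z=x+iy$, $E\subset\R$ is closed and non-empty,
$\Omega=\C\setminus E$, and all points of $E$ are regular for the Dirichlet
problem in $\Omega$. The case $E=\R$ is Krein's, and we exclude it. The
theorems are invariant under real affine changes of variable, so we assume that
\begin{equation}\label{norm}
E\cap(-1,1)=\emptyset;
\end{equation}
any point of $\R\setminus E$ may be taken as the origin.

A function $h$ is \emph{symmetric} if $h(\bar z)=h(z)$. Up to a constant
factor, there is exactly one positive symmetric harmonic function in $\Omega$
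that vanishes continuously on $E$ (Benedicks \cite[Theorems~2 and 3]{Ben},
Levin \cite[Theorem~3.2]{Lev}). This is the Martin function $\mar$; it is
subharmonic in $\C$. One calls $E$ an \emph{Akhiezer--Levin set} if
$\limsup_{z\to\infty}\mar(z)/|z|>0$.

Let $\HH$ be the class of non-negative symmetric harmonic functions in
$\C\setminus\R$. By the Herglotz representation, for $h\in\HH$ the limit
$\sigma_h=\lim_{y\to+\infty}h(iy)/y$ exists, and $h\ge\sigma_h|y|$. If $h$ is
also continuous in $\C$, then
\begin{equation}\label{poi}
h(z)=\sigma_h|y|+\frac{|y|}\pi\int_\R\frac{h(t)\,dt}{|t-z|^2},\qquad y\ne0.
\end{equation}
We need three estimates, which are proved in Section~3.

\begin{lem}\label{car}
Let $a\in\R$, let $s$ be subharmonic in the disc $|z-a|<2R$, and let $s\le h$
at the non-real points of this disc, where $h\in\HH$. Then
$s(z)\le60\,h(a+iR)$ for $|z-a|\le R$.
\end{lem}

In particular, if $s$ is subharmonic in $\C$ and $s\le h\in\HH$, then
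\begin{equation}\label{type}
\limsup_{z\to\infty}s(z)/|z|\le60\,\sigma_h.
\end{equation}

\begin{lem}\label{green}
Let $G$ be the Green function of $\Omega$ with pole at $0$, extended by zero
to $E$. If $\mar\ge|y|$, then
$$
G(a)\le480\,\mar(0)\,\frac{\mar(a)}{a^2},\qquad a\in\R\setminus\{0\}.
$$
\end{lem}

\begin{lem}\label{energy}
Let $h\in\HH$ be continuous and subharmonic in $\C$, with Riesz measure
$\nu_h=\frac1{2\pi}\Delta h$. Then
$$
\int_\R\frac{h(x)}{1+x^2}\,d\nu_h(x)\le\frac{h(i)^2}2.
$$
\end{lem}

\begin{thm}[Borichev--Sodin]\label{t1}
For an Akhiezer--Levin set $E$, all Cartwright functions are of bounded type
in $\Omega$. In the other direction, if some Cartwright function of positive
exponential type is of bounded type in $\Omega$, then $E$ is an
Akhiezer--Levin set.
\end{thm}

\begin{proof}
Let $E$ be an Akhiezer--Levin set. By \eqref{type}, $\sigma_\mar>0$, and we
normalize $\mar$ so that $\mar\ge|y|$. A Cartwright function $f$ of type
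$\tau$ satisfies the Poisson inequality \cite[Section~III~E]{Koo}
$$
\log^+|f(z)|\le v(z):=\tau|y|+\frac{|y|}\pi\int_\R
\frac{\log^+|f(t)|}{|t-z|^2}\,dt.
$$
The function $v\in\HH$ extends continuously to $\R$, where it equals its
subharmonic minorant $\log^+|f|$. Hence $v$ is subharmonic in $\C$. Apply
Lemma~\ref{energy} to the sum $h=v+\mar$. Since $h\ge\mar$ and
$\nu_h\ge\nu_v$, we get
$$
\int_\R\frac{\mar(x)}{1+x^2}\,d\nu_v(x)<\infty.
$$
By Lemma~\ref{green}, $\int G\,d\nu_v<\infty$; near the origin this integral
converges because $v(0)$ is finite. So the Green potential of $\nu_v$ in
$\Omega$ is not identically infinite. Adding it to $v$, we obtain a harmonic
majorant of $\log^+|f|$ in $\Omega$.

Now let $f$ have positive type, and let $h$ be a harmonic majorant of
$\log^+|f|$ in $\Omega$. Passing to $h(z)+h(\bar z)$, we make it symmetric.
By \eqref{type}, $\sigma_h>0$, and after multiplying $h$ by a constant we have
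$h\ge|y|$. Put $D_R=\{|z|<R\}$, and let $m_R$ solve the Dirichlet problem in
$D_R\setminus E$ with boundary data $|y|$. Then $|y|\le m_R\le h$, so $m_R$
increases with $R$ to a symmetric harmonic function $m\ge|y|$ in $\Omega$.
Extended by zero to $E$, the function $m_R$ is subharmonic in $D_R$.
Lemma~\ref{car} and the maximum principle give, in terms of harmonic measure,
$$
m_R(z)\le60\,h(ir)\,\omega(z,\partial D_r,D_r\setminus E),
\qquad z\in D_r\setminus E,\quad R\ge2r.
$$
Thus $m$ vanishes continuously on $E$, and is therefore a multiple of $\mar$.
Since $m\ge|y|$, the set $E$ is an Akhiezer--Levin set.
\end{proof}

\begin{rmk}
In \cite{BS}, the first assertion is deduced from the Beurling--Malliavin
multiplier theorem \cite{BM}, and the second from a lemma comparing Poisson
integrals in $\Omega$ with $\mar$. The nearest relative of the argument above
is the energy method of Koosis \cite{Koo79} for harmonic estimation in slit
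domains. Applying Lemma~\ref{energy} to $v+\mar$ lets us discard terms by
positivity instead of estimating a mutual energy. The link between
Akhiezer--Levin sets and harmonic majorants of $|y|$ is known; it is a form of
Koosis' criterion $\int_\R G\,dx<\infty$ \cite[Section~VIII~A.2]{Koo}.
\end{rmk}

For the rest of this section and in Section~2, $E$ is the union of a sequence
of disjoint compact intervals $I_m$ such that
\begin{equation}\label{len}
\dist(0,I_m)\to\infty,\qquad |I_m|\ge c\,(1+\dist(0,I_m))^{-M},
\end{equation}
with some $c>0$, $M\ge0$. We write $C_E$ for constants depending only on $E$.

\begin{lem}\label{frac}
Let $\Lambda\subset E$ and $S=\sum_{\lambda\in\Lambda}\lambda^{-2}<\infty$.
There is a harmonic function $q\ge0$ in $\Omega$ such that
$q(0)\le C_E+4\log(1+2S)$ and
$$
\frac1{|1-z/\lambda|}\le e^{q(z)},\qquad z\in\Omega,\quad\lambda\in\Lambda.
$$
\end{lem}

\begin{proof}
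By \eqref{norm} and \eqref{len}, there is $c_1\in(0,1]$ such that each
$\lambda\in E$ is joined by a segment in $E$ to a point $\lambda'$ with
$|\lambda-\lambda'|=c_1|\lambda|^{-M}$. In $\Omega$, the function
$w_\lambda(z)=(z-\lambda')/(z-\lambda)$ omits $(-\infty,0]$. Using the
principal branch of the root, set
$$
\Phi(z)=1+\sum_{\lambda\in\Lambda}\lambda^{-2}w_\lambda(z)^{1/4}.
$$
Since $|w_\lambda(z)|\le1+1/\dist(z,E)$, the function $\Phi$ is analytic in
$\Omega$, and $|\Phi(0)|\le1+2S$. All the terms lie in the sector
$|\arg w|<\pi/4$, so none of them, including the first, exceeds $\Phi$ in
modulus. Therefore,
$$
\frac{c_1|\lambda|^{-M}}{|z-\lambda|}=|w_\lambda(z)-1|
\le2\lambda^8|\Phi(z)|^4.
$$
We use this when $|\lambda|\le2|z|$, and use $|1-z/\lambda|\ge1/2$ otherwise.
In both cases,
$$
\frac1{|1-z/\lambda|}\le C_E(1+|z|)^{M+9}|\Phi(z)|^4.
$$
The Green function $g\ge0$ of $\C\setminus I_1$ with pole at infinity satisfies
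$\log(1+|z|)\le g(z)+C_E$. It remains to take $q=C_E+(M+9)g+4\log|\Phi|$.
\end{proof}

The counterpart of Theorem~B is an immediate consequence. Its proof in
\cite{BS} is also short, and we shall not need it later.

\begin{thm}[Borichev--Sodin]\label{t2}
Under condition \eqref{len}, a Krein function $f$ whose zeros lie in $E$ is of
bounded type in $\Omega$.
\end{thm}

\begin{proof}
By Theorem~B, $f$ has exponential type, so Lemma~\ref{frac} applies to its
zero set. The expansion of $1/f$ gives $|1/f|\le e^{q+C}$ with some $C\ge0$.
The harmonic function $\log|f|+q+C$ then majorizes both $0$ and $\log|f|$.
\end{proof}

\subsection{Weighted approximation on a system of intervals.}

Let $W:\R\to[1,+\infty]$ be lower semicontinuous, with $x^n/W(x)\to0$ as
$|x|\to\infty$ for every $n$. As in \cite{BS}, the set $T=\{W<\infty\}$ is
assumed to have a finite limit point. The space $C(W)$ consists of the
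continuous functions $f$ on $\R$ such that $f/W$ tends to zero at infinity,
with the seminorm $\|f\|=\sup|f|/W$. Bernstein's problem asks when the
polynomials are dense in it. The \emph{Hall majorant}
$$
M_W(z)=\sup\{|P(z)|:\ P\text{ is a polynomial},\ \|P\|\le1\}
$$
is lower semicontinuous in $\C$, and $M_W\ge1$. The classical answer, which we
quote only for comparison, is the following.

\begin{thc}[Mergelyan \cite{Me}]
Density of the polynomials in $C(W)$ is equivalent to the divergence of
$\int_\R(1+x^2)^{-1}\log M_W(x)\,dx$.
\end{thc}

Borichev and Sodin showed that for $T\subset E$ one may integrate against the
harmonic measure $\omega(z,dx)$ of $\Omega$ instead. Their proof combines
Theorem~C, de~Branges' criterion \cite{deB} in the form given in \cite{SY},
the stability of density under multiplication of $W$ by $(1+|x|)^r$,
Theorem~\ref{t2}, and estimates of the Martin function and of harmonic measure.
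In place of these we use Lemma~\ref{frac} and a standard fact on convex sets.

\begin{thd}[Helly]
If finitely many convex subsets of $\R^n$ have no common point, then some
$n+1$ or fewer of them have no common point.
\end{thd}

\begin{thm}[Borichev--Sodin]\label{t3}
Let $E$ satisfy \eqref{len}, and let $W=+\infty$ on $\R\setminus E$. The
following are equivalent:
\begin{itemize}
\item[(a)] the polynomials are not dense in $C(W)$;
\item[(b)] $M_W(a)<\infty$ for some $a\in\R\setminus E$;
\item[(c)] $\log M_W$ has a positive harmonic majorant in $\Omega$;
\item[(d)] $\int_E\log M_W(x)\,\omega(i,dx)<\infty$.
\end{itemize}
\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Suppose that (b) fails. For each $a\in\R\setminus E$
there are polynomials $P_n$ with $P_n(a)=1$ and $\|P_n\|\to0$. The polynomials
$(1-P_n(x))/(x-a)$ then approximate $1/(x-a)$ in the seminorm, which sees only
the values on $E$. By the partial fraction identity, the uniformly closed span
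of these fractions is a subalgebra of $C_0(E)$, and by the Stone--Weierstrass
theorem it is all of $C_0(E)$. Since $W\ge1$ and the compactly supported
functions are dense in $C(W)$, so are the polynomials.

\smallskip
(b)$\Rightarrow$(c). Take $a$ as the origin in \eqref{norm}, put $A=2M_W(0)$,
and fix $n\ge1$. The real polynomials $P$ of degree at most $n$ with $P(0)=A$
form an affine space of dimension $n$. Its closed convex subsets
$$
K_t=\{P:\ |P(t)|\le W(t)\},\qquad t\in T,
$$
have no common point, because $A>M_W(0)$. Any $n$ of them have compact
intersection, so already finitely many have no common point. By Theorem~D,
there is a set $\Lambda\subset T$ of $n+1$ points with
$\bigcap_{\lambda\in\Lambda}K_\lambda=\emptyset$. Let $\ell_\lambda$ be the
Lagrange basis polynomials for these nodes. Then
\begin{equation}\label{leb}
\sum_{\lambda\in\Lambda}W(\lambda)|\ell_\lambda(0)|<A,
\end{equation}
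for otherwise the polynomial $\theta\sum\pm W(\lambda)\ell_\lambda$, with
suitable signs and $0<\theta\le1$, would belong to all the $K_\lambda$.

Put $F(z)=\prod_{\lambda\in\Lambda}(1-z/\lambda)$. For any complex polynomial
$P$ of degree at most $n$, the interpolation formula reads
\begin{equation}\label{lag}
\frac{P(z)}{F(z)}=\sum_{\lambda\in\Lambda}
\frac{P(\lambda)\ell_\lambda(0)}{1-z/\lambda}.
\end{equation}
Take $P=1$ and compare the coefficients of $z^2$. As $W\ge1$ and
$|\lambda|\ge1$, we get from \eqref{leb}
$$
\frac12\Bigl(\sum\frac1\lambda\Bigr)^2+\frac12\sum\frac1{\lambda^2}
=\sum\frac{\ell_\lambda(0)}{\lambda^2}\le A.
$$
So Lemma~\ref{frac} applies to $\Lambda$ with $S\le2A$. By \eqref{leb} and
\eqref{lag},
$$
\log|P|\le h_n:=\log A+\log|F|+q,\qquad \deg P\le n,\quad\|P\|\le1.
$$
The function $h_n$ is harmonic in $\Omega$, since $\Lambda\subset E$. It is
non-negative (take $P=1$), and
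\begin{equation}\label{bound}
h_n(0)\le\log A+4\log(1+4A)+C_E.
\end{equation}
By Harnack's theorem, a subsequence of $(h_n)$ converges in $\Omega$ to a
harmonic function. This limit majorizes $\log M_W$, and adding $1$ makes it
strictly positive.

\smallskip
(c)$\Rightarrow$(a). Every disc is enclosed by a circle lying in $\Omega$, on
which $M_W$ is bounded. By the maximum principle, the polynomials of seminorm
at most $1$ form a locally bounded family in $\C$. If $1/(1+x^2)$ were a limit
of polynomials, it would therefore agree on $T$ with an entire function $f$.
As $T$ has a finite limit point, this gives $(1+z^2)f(z)\equiv1$, which is
false at $z=i$.

\smallskip
(c)$\Leftrightarrow$(d). Put $V(z)=\int_E\log M_W(t)\,\omega(z,dt)$. On $E$,
the function $\log M_W$ is an increasing limit of non-negative bounded
continuous functions, and $V$ is the limit of their bounded harmonic
extensions. If $h$ is a majorant as in (c), then
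$\liminf_{z\to t}h(z)\ge\log M_W(t)$ for $t\in E$, by lower semicontinuity.
So $h$ dominates these extensions. Hence $V\le h$, and (d) holds.

Conversely, under (d) the function $V$ is harmonic in $\Omega$, and
$\liminf_{z\to t}V(z)\ge\log M_W(t)$ for $t\in E$. Choose $\lambda_k\in E$ with
$|\lambda_{k+1}|\ge4|\lambda_k|$, $k\ge1$, and take $q$ from Lemma~\ref{frac}
for this sequence. Then
$$
H(z):=2+q(z)+\sum_k\log\Bigl|1-\frac z{\lambda_k}\Bigr|
\ \ge\ \sum_k\log^+\Bigl|\frac z{2\lambda_k}\Bigr|,\qquad z\in\Omega.
$$
Indeed, the terms with $|z/\lambda_k|\le1/2$ add up to at least $-2$. Each
term with $|z/\lambda_k|\ge2$ is at least $\log|z/(2\lambda_k)|$. At most one
term remains, and it is compensated by $q$. Thus $H$ is non-negative and
harmonic in $\Omega$, and $H(z)/\log|z|\to\infty$ as $z\to\infty$. For a
polynomial $P$ with $\|P\|\le1$ and for $\e>0$, the subharmonic function
$\log|P|-V-\e H$ has non-positive upper limits at all points of
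$E\cup\{\infty\}$, so it is non-positive. Letting $\e\to0$, we obtain
$\log M_W\le V$, whence (c).
\end{proof}

\begin{rmk}
The proof is quantitative. Under \eqref{norm}, its last part and \eqref{bound}
give, for every weight $W$ as in the theorem,
$$
\log M_W(0)\le\int_E\log M_W(x)\,\omega(0,dx)\le5\log M_W(0)+C_E.
$$
\end{rmk}

\begin{rmk}
The arguments for (a)$\Rightarrow$(b) and (c)$\Rightarrow$(a) are standard;
compare \cite{Me}. The interpolation formula, the exponent $1/4$, and the
lacunary product all occur in \cite{BS}, where the nodes are the zeros of the
entire function supplied by de~Branges' theorem. Inequality \eqref{leb} is a
finite counterpart of de~Branges' condition. An approach to his theorem through
Chebyshev-type extremal problems is due to Sodin and Yuditskii \cite{SY}; for
criteria in terms of polynomials with real zeros, see also Bakan \cite{Bak}.
The use of Helly's theorem in Chebyshev approximation is classical \cite{RS}.
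What shortens the proof here is the explicit majorant of Lemma~\ref{frac},
whose value at the origin is bounded independently of the degree. No entire
function has to be extracted from the nodes.
\end{rmk}

\subsection{Three estimates for symmetric harmonic functions.}

It remains to establish the lemmas used for Theorem~\ref{t1}. The first two are
simple instances of the Carleson estimate and the boundary Harnack principle
in slit domains (compare \cite{Anc, Ben}), and the quadratic barrier below is
a familiar device in estimates of this kind. The third is a variant of the
energy estimate of Beurling and Malliavin \cite{BM}; see also \cite{Koo79}.

\begin{proof}[Proof of Lemma~{\rm\ref{car}}]
We may take $a=0$, $R=1$. For $0<y<2$, the Poisson formula in the half-plane
above $\R+iy$ and Harnack's inequality give
$$
\frac1{5\pi}\int_{-2}^2h(x+iy)\,dx\le
\frac1\pi\int_\R\frac{h(x+iy)}{1+x^2}\,dx\le h(i+iy)\le3h(i).
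$$
So the integral of $h$ over the square $[-2,2]^2$ is at most $60\pi h(i)$.
For $|z|\le1$, apply the area sub-mean inequality to $s$ on the disc of radius
$r<1$ about $z$, and let $r\to1$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{green}}]
The function $\mar-|y|$ is non-negative and superharmonic in $\Omega$, with
Riesz measure $dt/\pi$ on $\R\setminus E$. It dominates the Green potential of
this measure, whence $\int_\R G(t)\,dt\le\pi\mar(0)$. Next, $G\in\HH$ is
bounded and continuous away from its logarithmic pole, so it is the Poisson
integral of its values on $\R$. Consequently, $G(a+iR)\le\mar(0)/R$ for $R>0$.

Take $R=|a|/2$. Since $G$ is subharmonic in $\C\setminus\{0\}$,
Lemma~\ref{car} gives $G\le K:=60\,\mar(0)/R$ in the disc $|z-a|\le R$. We
claim that in this disc
$$
R^2G(z)\le K\bigl(\re\,(z-a)^2+2R\,\mar(z)\bigr).
$$
On $E$, the left side vanishes and the right side is non-negative. On the
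boundary circle, the inequality follows from
$$
R^2=\re\,(z-a)^2+2y^2\le\re\,(z-a)^2+2R\,\mar(z).
$$
Both sides are harmonic off $E$, so the maximum principle proves the claim.
Now put $z=a$.
\end{proof}

\begin{proof}[Proof of Lemma~{\rm\ref{energy}}]
Let $\varphi(x)=(1+x^2)^{-1/2}$ and $\psi=(\varphi-\e)^+$, $\e>0$. By monotone
convergence, it suffices to show that $\int\psi^2h\,d\nu_h\le h(i)^2/2$.

Convolution in $x$ with a smooth compactly supported approximate identity
preserves the hypotheses. The smoothed functions converge to $h$ locally
uniformly, their Riesz measures converge vaguely to $\nu_h$, and $\psi$ has
compact support. We may thus assume that $h_{xx}$ is continuous in $\C$. Since
$h_{yy}=-h_{xx}$ off $\R$, the function $h_y$ extends continuously to the closed
upper half-plane, and by symmetry $\pi\,d\nu_h=h_y(x+i0)\,dx$.

For $y>0$, formula \eqref{poi} gives
\begin{equation}\label{diff}
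\frac{h(x+iy)-h(x)}y=\sigma_h+
\frac1\pi\int_\R\frac{h(t)-h(x)}{(t-x)^2+y^2}\,dt.
\end{equation}
As $1/\varphi$ is $1$-Lipschitz,
$|\psi(x)-\psi(t)|\le|\varphi(x)-\varphi(t)|\le|x-t|\varphi(x)\varphi(t)$.
Therefore,
\begin{align*}
&\bigl(\psi(x)^2h(x)-\psi(t)^2h(t)\bigr)\bigl(h(t)-h(x)\bigr)\\
&\qquad=h(x)h(t)\bigl(\psi(x)-\psi(t)\bigr)^2
-\bigl(\psi(x)h(x)-\psi(t)h(t)\bigr)^2\\
&\qquad\le(x-t)^2\,\varphi(x)^2h(x)\,\varphi(t)^2h(t).
\end{align*}
Multiply \eqref{diff} by $\psi(x)^2h(x)/\pi$ and integrate in $x$. The double
integral converges absolutely. Symmetrizing it in $x$ and $t$ and using the
last inequality, we obtain
$$
\frac1\pi\int_\R\psi(x)^2h(x)\,\frac{h(x+iy)-h(x)}y\,dx
\le\sigma_hJ+\frac{J^2}2,
\qquad J=\frac1\pi\int_\R\varphi^2h\,dx.
$$
The right side is at most $(\sigma_h+J)^2/2=h(i)^2/2$. As $y\to0$, the left
side tends to $\int\psi^2h\,d\nu_h$.
\end{proof}

\begin{thebibliography}{99}

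\bibitem{Anc} A.~Ancona,
{\it Sur la fronti\`ere de Martin des domaines de Denjoy,}
Ann.\ Acad.\ Sci.\ Fenn.\ Ser.\ A~I Math.\ {\bf 15} (1990), 259--271.

\bibitem{Bak} A.~G.~Bakan,
{\it Polynomial approximation in $L_p(\R,d\mu)$. I,}
Preprint 98.7, Institute of Mathematics, Kyiv, 1998; arXiv:math/9810104.

\bibitem{Ben} M.~Benedicks,
{\it Positive harmonic functions vanishing on the boundary of certain domains
in $\R^n$,} Ark.\ Mat.\ {\bf 18} (1980), 53--72.

\bibitem{BM} A.~Beurling, P.~Malliavin,
{\it On Fourier transforms of measures with compact support,}
Acta Math.\ {\bf 107} (1962), 291--309.

\bibitem{BS} A.~Borichev, M.~Sodin,
{\it Krein's entire functions and the Bernstein approximation problem,}
Illinois J.\ Math.\ {\bf 45} (2001), 167--185; arXiv:math/0007008.

\bibitem{deB} L.~de~Branges,
{\it The Bernstein problem,}
Proc.\ Amer.\ Math.\ Soc.\ {\bf 10} (1959), 825--832.

\bibitem{Koo79} P.~Koosis,
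{\it Harmonic estimation in certain slit regions and a theorem of Beurling and
Malliavin,} Acta Math.\ {\bf 142} (1979), 275--304.

\bibitem{Koo} P.~Koosis,
{\it The Logarithmic Integral,} Vol.~I, Cambridge University Press, 1988.

\bibitem{Kre} M.~G.~Krein,
{\it A contribution to the theory of entire functions of exponential type,}
Izv.\ Akad.\ Nauk SSSR {\bf 11} (1947), 309--326 (in Russian).

\bibitem{Lev} B.~Ya.~Levin,
{\it Majorants in classes of subharmonic functions, II, III,}
Teor.\ Funktsii Funktsional.\ Anal.\ i Prilozhen.\ {\bf 52} (1989), 3--33;
English translation in J.\ Soviet Math.\ {\bf 52} (1990), 3351--3372.

\bibitem{Me} S.~N.~Mergelyan,
{\it Weighted approximation by polynomials,}
Uspekhi Mat.\ Nauk {\bf 11} (1956), 107--152; English translation in
Amer.\ Math.\ Soc.\ Transl.\ (2) {\bf 10} (1958), 59--106.

\bibitem{RS} H.~Rademacher, I.~J.~Schoenberg,
{\it Helly's theorems on convex domains and Tchebycheff's approximation
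problem,} Canad.\ J.\ Math.\ {\bf 2} (1950), 245--256.

\bibitem{SY} M.~Sodin, P.~Yuditskii,
{\it Another approach to de~Branges' theorem on weighted polynomial
approximation,} Israel Math.\ Conf.\ Proc.\ {\bf 11}, Amer.\ Math.\ Soc.,
1997, 221--227.

\end{thebibliography}
\end{document}
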